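\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\ee}{\varepsilon}
\newcommand{\vv}{\varphi}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\one}{\mathbf{1}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\FF}{\mathcal{F}}
\DeclareMathOperator{\re}{Re}

\title[The sharp BPB theorem for numerical radius]{The sharp Bishop-Phelps-Bollob\'as theorem for numerical radius in $L_1(\mu)$ and $C_0(L)$, and its failure in some $C(K)$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the best function in the Bishop-Phelps-Bollob\'as theorem for numerical radius in $\ell_1$ and $c_0$, real or complex, is exactly $\ee^3/4$ for all $0<\ee<1$. In dimension at least three, the same holds for every $L_1(\mu)$, and for every $C_0(L)$ with $L$ locally metrizable or extremally disconnected. We also show that $C(K)$ can fail the Bishop-Phelps-Bollob\'as property for numerical radius, which answers a question of Avil\'es, Guirao and Rodr\'iguez. This happens for $K=[0,1]^{\mathfrak c}$, for a separable $K$ which is locally metrizable at all points but one, and for an Eberlein compact of weight $\aleph_1$.
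\end{abstract}

\maketitle

\section{Introduction}

By a theorem of E.~Bishop and R.~Phelps, every functional on a Banach space is a limit of norm attaining ones. B.~Bollob\'as~\cite{Bol} added that a point where the functional almost attains its norm can be approximated at the same time. The corresponding property for operators was introduced by M.~Acosta, R.~Aron, D.~Garc\'ia and M.~Maestre in~\cite{AAGM}.

A.~J.~Guirao and O.~Kozhushkina~\cite{GK} carried this idea over to the numerical radius. They defined the \emph{Bishop-Phelps-Bollob\'as property for numerical radius}, BPBp-$\nu$ for short, and proved that $\ell_1(\mathbb{C})$ and $c_0(\mathbb{C})$ have it with the function $(\ee/9)^{9/2}$. The property was then obtained for $L_1$ by J.~Falc\'o~\cite{Fal} and for all spaces $L_1(\mu)$ by S.~K.~Kim, H.~J.~Lee and M.~Mart\'in~\cite{KLM}. Classes of operators on $L_1(\mu)$ are treated in~\cite{AFS}. To our knowledge, the best function has not been determined for any of these spaces.

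Less is known for spaces of continuous functions. A.~Avil\'es, A.~J.~Guirao and J.~Rodr\'iguez~\cite{AGR} proved the BPBp-$\nu$, with the function $(\ee/6)^4$, for the \emph{real} space $C(K)$ when $K$ admits local compensation, a condition satisfied by all metrizable compacta. They found compacta without local compensation, and asked whether every $C(K)$ has the BPBp-$\nu$ nevertheless \cite[Section~4.3]{AGR}. The question is repeated in \cite[Question~9]{DGMR} and in the recent paper~\cite{KLMR}, where the real space $\ell_\infty$ is settled.

Several neighbouring questions have positive answers. The version for compact operators holds in every $C(K)$~\cite{GMMR}. Every pair $(C(K_1),C(K_2))$ has the Bishop-Phelps-Bollob\'as property for operators: see~\cite{ABC} for real scalars, and~\cite{DR}, which builds on~\cite{GMR}, for complex scalars. For the latter property with $K_2$ extremally disconnected, see also~\cite{ADLM}.

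In this paper we find the best function for the classical spaces, and we answer the question on $C(K)$ in the negative.

Let $X$ be a Banach space with unit ball $B_X$ and unit sphere $S_X$, and let $\LL(X)$ be its space of bounded operators. Write
\[
\Pi(X)=\{(x,x^*)\in S_X\times S_{X^*}\colon x^*(x)=1\}.
\]
The \emph{numerical radius} of $T\in\LL(X)$ is $\nu(T)=\sup\{|x^*(Tx)|\colon (x,x^*)\in\Pi(X)\}$. We only deal with $L_1$-spaces and their isometric preduals. In all of them $\nu(T)=\norm{T}$ for every $T$, see~\cite{KMP}, and we use this without further mention.

\begin{defi}
Let $0<\ee<1$, let $T\in\LL(X)$ with $\nu(T)=1$, and let $(x,x^*)\in\Pi(X)$. An \emph{$\ee$-correction} of $(T,x,x^*)$ is a triple $(S,y,y^*)$ with $S\in\LL(X)$, $(y,y^*)\in\Pi(X)$ and
\[
\nu(S)=|y^*(Sy)|=1,\quad \nu(T-S)\le\ee,\quad \norm{x-y}\le\ee,\quad\norm{x^*-y^*}\le\ee .
\]
We denote by $\eta_X(\ee)$ the largest $\eta\in[0,1]$ such that every triple $(T,x,x^*)$ as above with $|x^*(Tx)|>1-\eta$ has an $\ee$-correction. The space $X$ has the \emph{BPBp-$\nu$} if $\eta_X(\ee)>0$ for all $0<\ee<1$.
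\end{defi}

Our results hold for real and complex scalars and for every $0<\ee<1$. They can be summarized as follows.

\begin{theo}\label{main}
Let $\mu$ be a measure and $L$ a locally compact Hausdorff space.
\begin{enumerate}
\item If $\dim L_1(\mu)\ge3$, then $\eta_{L_1(\mu)}(\ee)=\ee^3/4$.
\item If $L$ has at least three points and is locally metrizable or extremally disconnected, then $\eta_{C_0(L)}(\ee)=\ee^3/4$.
\item If $L$ contains a copy of the one-point compactification of the Cantor tree, for instance if $L=[0,1]^{\mathfrak c}$, then $\eta_{C_0(L)}(\ee)=0$.
\item There is a scattered Eberlein compact $K$ of weight $\aleph_1$ such that $\eta_{C(K)}$ vanishes identically.
\end{enumerate}
\end{theo}

These are Corollaries~\ref{cor:L1} and~\ref{cor:C0} and Theorems~\ref{theo:tree} and~\ref{theo:eberlein}. For the complex spaces $C[0,1]$ and $\ell_\infty$, even the BPBp-$\nu$ itself appears to be new.

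The positive results follow the plan of~\cite{GK} and~\cite{AGR}. One discards the part of the given vector or measure on which $T$ behaves badly, and moves the remaining columns or rows of $T$ into a single face of the unit ball. The new ingredient is Lemma~\ref{key}, which performs the second step with no loss, also for complex scalars. The counterexamples do not depend on the positive results.

\subsection*{Notation and terminology}
Scalars are real or complex, and topological spaces are Hausdorff. We identify $C_0(L)^*$ with the space $M(L)$ of regular Borel measures with the total variation norm. The Dirac measure at $s$ is $\delta_s$, and $\one_E$ is the characteristic function of $E$. For a scalar function $f$ with $|f|\le 1$ and $0<\ee<1$ we put
\[
f_\ee=\frac{f}{\max\{|f|,1-\ee\}}.
\]
Then $|f_\ee|\le1$ and $|f-f_\ee|\le\ee$ everywhere, and $f_\ee=f/|f|$ on $\{|f|\ge1-\ee\}$. If $f\in C_0(L)$, then $f_\ee\in C_0(L)$.

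Two elementary facts on measures, which apply to integrable functions too, will be used. If $\norm{\sigma}=1$ and $|\sigma|(E)>0$, then
\begin{equation}\label{eq:restrict}
\norm{\sigma-\frac{\one_E\,\sigma}{|\sigma|(E)}}=2|\sigma|(E^c).
\end{equation}
If $\norm{\sigma}=1$ and $|\sigma|(E)=0$, then every measure $\tau$ satisfies
\begin{equation}\label{eq:far}
\norm{\sigma-\tau}\ge|\tau|(E)+1-|\tau|(E^c).
\end{equation}

\section{The Bishop-Phelps-Bollob\'as theorem for measures}

We need two versions of the classical theorem, one for $L_1(\mu)$ and one for $C_0(L)$. Both come from the following estimate.

\begin{lem}\label{key}
Let $0<\ee<1$ and $m\ge0$. Let $\lambda$ be a scalar measure and let $\rho$ be a measure with $0\le\rho\le(\re\lambda)^+$. Suppose that
\begin{equation}\label{eq:keyhyp}
\norm{\lambda}+m\le1\quad\text{and}\quad\norm{\rho}+(1-\ee)m\ge1-\frac{\ee^2}{2}.
\end{equation}
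Then $\norm{\rho}\ge1-\ee/2$ and $m+\big\|\lambda-\rho/\norm{\rho}\big\|\le\ee$.
\end{lem}

\begin{proof}
Put $a=\norm{\lambda}$ and $b=\norm{\rho}$. Since $b\le a\le1-m$, the second inequality in~\eqref{eq:keyhyp} gives $m\le\ee/2$. Using it once more, we get
\[
b\ge1-\frac{\ee^2}{2}-(1-\ee)\frac{\ee}{2}=1-\frac{\ee}{2}>\frac12 .
\]
Write $\lambda=z|\lambda|$ and $\rho=q|\lambda|$, where $|z|=1$ and $0\le q\le(\re z)^+$. Then $q\re z\ge q^2$, so
\[
\Big|z-\frac qb\Big|^2=1-\frac{2q\re z}{b}+\frac{q^2}{b^2}\le1-\frac{2b-1}{b^2}\,q^2 .
\]
The Cauchy-Schwarz inequality gives $b^2\le a\int q^2\,d|\lambda|$. A second application of it yields
\[
\norm{\lambda-\rho/b}^2\le a\int\Big|z-\frac qb\Big|^2d|\lambda|\le a^2-(2b-1).
\]
Finally, by~\eqref{eq:keyhyp},
\[
a^2-2b+1\le(1-m)^2-1+\ee^2+2(1-\ee)m=(\ee-m)^2 .
\]
As $m\le\ee$, we conclude that $\norm{\lambda-\rho/b}\le\ee-m$.
\end{proof}

\subsection{A constructive version in $L_1(\mu)$}
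As in the second constructive version of~\cite{GK}, the new functional depends only on the old one and on $\ee$. The tolerance $\ee^3/60$ of that result becomes $\ee^2/2$.

\begin{theo}\label{theo:BPB-L1}
Let $0<\ee<1$, $\vv\in B_{L_\infty(\mu)}$ and $v\in B_{L_1(\mu)}$ with $\re\vv(v)\ge1-\ee^2/2$. Then there is $w\in S_{L_1(\mu)}$ such that
\[
\vv_\ee(w)=1,\quad\norm{v-w}\le\ee\quad\text{and}\quad|w|\le2|v|.
\]
\end{theo}

\begin{proof}
Let $A=\{|\vv|\ge1-\ee\}$, $\lambda=\vv_\ee v\one_A$, $\rho=(\re\lambda)^+$ and $m=\norm{v\one_{A^c}}$. Then $\norm{\lambda}+m=\norm{v}\le1$. Moreover $\re(\vv v)\le\rho$ on $A$ and $\re(\vv v)\le(1-\ee)|v|$ off $A$. So~\eqref{eq:keyhyp} holds, and $\norm{\rho}>1/2$.

Put $w=\overline{\vv_\ee}\,\rho/\norm{\rho}$. Since $|\vv_\ee|=1$ on $A$, we have $\norm{w}=\vv_\ee(w)=1$ and $|w|\le2|v|$. By Lemma~\ref{key}, $\norm{v-w}=m+\big\|\lambda-\rho/\norm{\rho}\big\|\le\ee$.
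\end{proof}

\subsection{A parametric version in $C_0(L)$}
Taking positive parts is not a weak$^*$ continuous operation, so we use the substitute introduced in~\cite{AGR}. Let $\theta$ be a real measure on a compact space $C$ with $\theta(C)>0$. A \emph{compensation} of $\theta$ is a measure $\rho$ with $0\le\rho\le\theta^+$ and $\rho(C)=\theta(C)$. One example is $\theta(C)\theta^+/\norm{\theta^+}$. We quote two results.

\begin{itemize}
\item \cite[Theorem~3.2]{AGR}. If $C$ is compact and metrizable, there is a weak$^*$-weak$^*$ continuous map $\xi$ from the space of real measures on $C$ to itself such that $\xi(\theta)$ is a compensation of $\theta$ whenever $\theta(C)>0$.
\item Gleason's theorem~\cite{Gle}. Every continuous map from a compact space onto an extremally disconnected compact space has a continuous right inverse.
\end{itemize}

The next theorem is modelled on the real parametric version in \cite[Section~2]{AGR}.

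\begin{theo}\label{theo:param}
Let $0<r<\ee<1$ and $f\in B_{C_0(L)}$. Let $P$ be compact and let $s\mapsto\tau_s$ be a weak$^*$ continuous map from $P$ to $B_{M(L)}$ with $\re\tau_s(f)\ge1-r^2/2$ for all $s$. Assume that
\begin{enumerate}
\item[(a)] the compact set $C=\{|f|\ge1-\ee\}$ is metrizable, or
\item[(b)] $P$ is extremally disconnected.
\end{enumerate}
Then there is a weak$^*$ continuous map $s\mapsto\sigma_s$ from $P$ to $B_{M(L)}$ such that $\sigma_s(f_\ee)=1$ and $\norm{\sigma_s-\tau_s}\le r$ for all $s\in P$.
\end{theo}

\begin{proof}
Take a continuous $h\colon L\to[0,1]$ with $h=1$ on $\{|f|\ge1-r\}$ and $h=0$ on $\{|f|\le1-\ee\}$. Set
\[
\lambda_s=hf_\ee\tau_s,\qquad\theta_s=\re(hf\tau_s)=|f|\re\lambda_s,\qquad m_s=\norm{(1-h)\tau_s}.
\]
We regard $\lambda_s$ and $\theta_s$ as measures on $C$. By Tietze's theorem, they depend weak$^*$ continuously on $s$ as elements of $M(C)$. We have $\norm{\lambda_s}+m_s=\norm{\tau_s}\le1$. Since $|f|<1-r$ wherever $h\neq1$,
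\[
\theta_s(C)+(1-r)m_s\ge\re\tau_s(f)\ge1-r^2/2 .
\]
In particular $\theta_s(C)\ge r-r^2/2>0$.

Let $\rho$ be any compensation of $\theta_s$, and put
\begin{equation}\label{eq:sigma}
\sigma=\overline{f_\ee}\,\rho/\theta_s(C).
\end{equation}
Then $\norm{\sigma}=\sigma(f_\ee)=1$. As $\rho\le\theta_s^+\le(\re\lambda_s)^+$ and $\norm{\rho}=\theta_s(C)$, Lemma~\ref{key} applies with $r$ in place of $\ee$. It gives
\[
\norm{\tau_s-\sigma}\le m_s+\norm{h\tau_s-\sigma}=m_s+\big\|\lambda_s-\rho/\norm{\rho}\big\|\le r .
\]

In case (a), we define $\sigma_s$ by~\eqref{eq:sigma} with $\rho=\xi(\theta_s)$. In case (b), we consider
\[
Z=\{(s,\sigma)\in P\times B_{M(L)}\colon\sigma(f_\ee)=1,\ \norm{\sigma-\tau_s}\le r\}.
\]
This set is compact when $B_{M(L)}$ carries the weak$^*$ topology, because the norm is weak$^*$ lower semicontinuous. We have just shown that the projection $Z\to P$ is onto. A continuous right inverse of it provides the required map.
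\end{proof}

\section{BPB property for numerical radius in $L_1(\mu)$}

Every $L_1(\mu)$ is isometric to an $\ell_1$-sum of $L_1$-spaces of finite measures. We may therefore assume in this section that $L_1(\mu)^*=L_\infty(\mu)$.

\begin{theo}\label{theo:L1}
Let $T\in S_{\LL(L_1(\mu))}$, $0<\ee<1$ and $(x,\vv)\in\Pi(L_1(\mu))$ with $|\vv(Tx)|\ge1-\ee^3/4$. Then $(T,x,\vv)$ has an $\ee$-correction of the form $(S,y,\vv_\ee)$.
\end{theo}

\begin{proof}
Multiplying $T$ by a scalar of modulus one, we assume that $\vv(Tx)>0$. Multiplication by a unimodular function is an isometry, so we also assume that $x\ge0$. Then $\vv=\vv_\ee=1$ almost everywhere on $\{x>0\}$. Let
\[
G=\{x>0\}\cap\{\re T^*\vv\ge1-\ee^2/2\}.
\]
Since $\int(1-\re T^*\vv)\,x\,d\mu\le\ee^3/4$, Markov's inequality gives $\norm{x\one_{G^c}}\le\ee/2$. Put $y=x\one_G/\norm{x\one_G}$. Then $(y,\vv_\ee)\in\Pi(L_1(\mu))$, and $\norm{x-y}\le\ee$ by~\eqref{eq:restrict}.

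For $E\subset G$ of positive measure let $u_E=x\one_E/\norm{x\one_E}$. The definition of $G$ shows that $\re\vv(Tu_E)\ge1-\ee^2/2$. Theorem~\ref{theo:BPB-L1} gives $w_E$ with
\begin{equation}\label{eq:wE}
\norm{w_E}=\vv_\ee(w_E)=1,\quad\norm{w_E-Tu_E}\le\ee,\quad|w_E|\le2|Tu_E|.
\end{equation}

We now assemble these vectors into an operator. Let $\pi$ range over the finite partitions of $G$ into sets of positive measure, modulo null sets, directed by refinement. The functions $\sum_{E\in\pi}|T(x\one_E)|$ form an increasing net in $B_{L_1(\mu)}$. Hence they converge in norm to some $H\in L_1(\mu)$ which dominates all of them. Let $D$ be the space of functions $g=\zeta x$, where $\zeta$ is simple and vanishes off $G$. It is dense in $L_1(G)$. For such a $g$ put
\[
R_\pi g=\sum_{E\in\pi}\Big(\int_Eg\,d\mu\Big)w_E .
\]
By~\eqref{eq:wE}, $|R_\pi g|\le2\norm{\zeta}_\infty H$, so the net $(R_\pi g)_\pi$ lies in a weakly compact set. Fix an ultrafilter on the set of partitions which contains all tails, and let $Rg$ be the weak limit of $R_\pi g$ along it. The map $R\colon D\to L_1(\mu)$ is linear.

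If $\pi$ is so fine that $\zeta$ is constant on each of its members, then $g=\sum_{E\in\pi}(\int_Eg\,d\mu)u_E$ and $\norm{g}=\sum_{E\in\pi}|\int_Eg\,d\mu|$. Thus~\eqref{eq:wE} yields
\[
\norm{R_\pi g}\le\norm{g},\quad\norm{R_\pi g-Tg}\le\ee\norm{g},\quad\vv_\ee(R_\pi g)=\int g\,d\mu .
\]
These three relations pass to $R$, and then to its continuous extension to $L_1(G)$. Define
\[
Sg=R(g\one_G)+T(g\one_{G^c})\qquad(g\in L_1(\mu)).
\]
Then $\norm{S}\le1$, $\norm{S-T}\le\ee$ and $\vv_\ee(Sy)=\int y\,d\mu=1$.
\end{proof}

\begin{rem}
In $\ell_1(\Gamma)$ no limit is needed. One takes $Se_j=w_{\{j\}}$ for $j\in G$ and $Se_j=Te_j$ otherwise, so the whole correction is explicit.
\end{rem}

\begin{cor}\label{cor:L1}
If $\dim L_1(\mu)\ge3$, then $\eta_{L_1(\mu)}(\ee)=\ee^3/4$ for all $0<\ee<1$.
\end{cor}

\begin{proof}
Only the upper bound remains to be proved. Fix $r\in(\ee,1)$ and disjoint sets $E_1,E_2,E_3$ of finite positive measure. Put $u_i=\one_{E_i}/\mu(E_i)$ and
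\begin{gather*}
x=\Big(1-\frac r2\Big)u_1+\frac r2u_2,\qquad v=\Big(1-\frac r2\Big)u_1+\frac r2u_3,\\
\vv=\one_{E_1\cup E_2}+(1-r)\one_{E_3},\qquad
Tg=\Big(\int_{E_1}g\,d\mu\Big)u_1+\Big(\int_{E_2}g\,d\mu\Big)v .
\end{gather*}
Then $\norm{T}=1$, $(x,\vv)\in\Pi(L_1(\mu))$ and $\vv(Tx)=1-r^3/4$.

Suppose that $(S,y,\psi)$ is an $\ee$-correction. Since $\norm{x-y}<r$, \eqref{eq:far} shows that $y\one_{E_2}\ne0$. Let $z=y\one_{E_2}/\norm{y\one_{E_2}}$. From
\[
1=|\psi(Sy)|\le\norm{y\one_{E_2}}\,|\psi(Sz)|+\norm{y\one_{E_2^c}}
\]
we get $|\psi(Sz)|=1$. As $|\psi|\le1-r+\ee<1$ on $E_3$, the norm-one function $Sz$ vanishes on $E_3$. On the other hand, $Tz=\alpha v$ with $|\alpha|\le1$. By~\eqref{eq:far},
\[
\norm{Sz-Tz}\ge|\alpha|\frac r2+1-|\alpha|\Big(1-\frac r2\Big)\ge r>\ee,
\]
a contradiction. So $\eta_{L_1(\mu)}(\ee)\le r^3/4$, and we let $r$ decrease to $\ee$.
\end{proof}

\section{BPB property for numerical radius in $C_0(L)$}

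\begin{theo}\label{theo:C0}
Let $L$ be a locally compact space which is locally metrizable or extremally disconnected. Let $T\in S_{\LL(C_0(L))}$, $0<\ee<1$ and $(f,\mu)\in\Pi(C_0(L))$ with $|\mu(Tf)|>1-\ee^3/4$. Then $(T,f,\mu)$ has an $\ee$-correction of the form $(S,f_\ee,\mu_0)$.
\end{theo}

\begin{proof}
After a rotation of $T$, we have $\mu(Tf)\ge1-r^3/4$ for some $0<r<\ee$. Since $\mu(f)=1$, we have $|f|=1$ almost everywhere for $|\mu|$, and $\mu=\overline f\,|\mu|$. Put
\[
u=\re(\overline f\,Tf)\in C_0(L),\qquad U=\{u>1-r^2/2\},\qquad P=\overline U .
\]
The set $P$ is compact. As $u\le1$ and $\int(1-u)\,d|\mu|\le r^3/4$, we get $|\mu|(L\setminus U)\le r/2$. By regularity there is a compact set $F\subset U\cap\{|f|=1\}$ with $|\mu|(F)\ge1-\ee/2$. Let $\mu_0=\one_F\,\mu/|\mu|(F)$. Then $\norm{\mu-\mu_0}\le\ee$ by~\eqref{eq:restrict}, and $(f_\ee,\mu_0)\in\Pi(C_0(L))$ because $f_\ee=f$ on $F$.

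The function $f$ has no zeros in $P$. For $s\in P$ let $\omega(s)=f(s)/|f(s)|$ and $\tau_s=\overline{\omega(s)}\,T^*\delta_s$. Then
\[
\re\tau_s(f)=u(s)/|f(s)|\ge1-r^2/2 .
\]
If $L$ is locally metrizable, all its compact subsets are metrizable. If $L$ is extremally disconnected, then $P$ is open, hence extremally disconnected. In both cases Theorem~\ref{theo:param} applies and gives a family $(\sigma_s)_{s\in P}$.

Choose a continuous $\chi\colon L\to[0,1]$ with compact support in $U$ and $\chi=1$ on $F$. Define
\[
(Sg)(s)=(1-\chi(s))\,(Tg)(s)+\chi(s)\,\omega(s)\,\sigma_s(g),
\]
where the last term is $0$ for $s\notin U$. Then $S\in\LL(C_0(L))$ and $\norm{S}\le1$. Moreover,
\[
\norm{S-T}=\sup_{s\in U}\chi(s)\norm{\sigma_s-\tau_s}\le r .
\]
On $F$ we have $Sf_\ee=\omega=f_\ee$. Hence $\mu_0(Sf_\ee)=1$.
\end{proof}

The following observation is used in all our examples in $C_0(L)$.

\begin{rem}\label{rem:atom}
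Let $(S,g,\mu_0)$ be an $\ee$-correction of some triple in $C_0(L)$. Then $|Sg|=1$ almost everywhere for $|\mu_0|$. So if $\mu_0(\{p\})\neq0$, the measure $\sigma=S^*\delta_p$ satisfies $\norm{\sigma}=|\sigma(g)|=1$. As $\ee<1$, this applies whenever the original functional is $\delta_p$.
\end{rem}

\begin{cor}\label{cor:C0}
Let $L$ be as in Theorem~\ref{theo:C0}, with at least three points. Then $\eta_{C_0(L)}(\ee)=\ee^3/4$ for all $0<\ee<1$. In particular, this is the best function for $c_0$, $\ell_\infty$, $L_\infty[0,1]$ and every infinite-dimensional separable $C(K)$.
\end{cor}

\begin{proof}
Fix $r\in(\ee,1)$ and distinct points $p_1,p_2,p_3\in L$. Take disjointly supported $h_i\in C_0(L)$ with $0\le h_i\le1=h_i(p_i)$. Put
\begin{gather*}
\mu=\Big(1-\frac r2\Big)\delta_{p_1}+\frac r2\delta_{p_2},\qquad
\tau=\Big(1-\frac r2\Big)\delta_{p_1}+\frac r2\delta_{p_3},\\
f=h_1+h_2+(1-r)h_3,\qquad Tg=g(p_1)h_1+\tau(g)h_2 .
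\end{gather*}
Then $\norm{T}=1$, $(f,\mu)\in\Pi(C_0(L))$ and $\mu(Tf)=1-r^3/4$.

Suppose that $(S,g,\mu_0)$ is an $\ee$-correction. By~\eqref{eq:far}, $\mu_0(\{p_2\})\ne0$. So $\sigma=S^*\delta_{p_2}$ satisfies $\norm{\sigma}=|\sigma(g)|=1$. Since $|g(p_3)|<1$, this forces $\sigma(\{p_3\})=0$. Now~\eqref{eq:far} gives $\norm{S-T}\ge\norm{\sigma-\tau}\ge r$, a contradiction. Letting $r$ decrease to $\ee$ and using Theorem~\ref{theo:C0}, we obtain the formula. The spaces $\ell_\infty$ and $L_\infty[0,1]$ are covered because they are $C(K)$ spaces with $K$ extremally disconnected.
\end{proof}

\section{Failure of the BPB property for numerical radius in $C(K)$}

In both examples, $T^*\delta_z$ has norm slightly less than one at a certain point $z$. A correction must raise this norm to one. By the next lemma, this restricts what the correction can do at the points near $z$.

\begin{lem}\label{lem:usc}
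Let $(\sigma_\alpha)$ be a net in $B_{M(L)}$ which converges weak$^*$ to a measure $\sigma$ of norm one. Then $\limsup_\alpha|\sigma_\alpha|(V)\le|\sigma|(V)$ for every closed $V\subset L$.
\end{lem}

\begin{proof}
The variation on an open set is weak$^*$ lower semicontinuous. Therefore
\[
\limsup_\alpha|\sigma_\alpha|(V)\le1-\liminf_\alpha|\sigma_\alpha|(L\setminus V)\le1-|\sigma|(L\setminus V)=|\sigma|(V).\qedhere
\]
\end{proof}

\subsection{First example: the Cantor tree}
The Cantor tree $\TT$ consists of the finite sequences of zeros and ones, called \emph{nodes}, and the infinite ones, called \emph{branches}. For a branch $x$, let $x|n$ be its initial segment of length $n$, and let $B_x=\{x\}\cup\{x|n\colon n\ge0\}$. Nodes are isolated. Basic neighbourhoods of $x$ are obtained by removing finitely many nodes from $B_x$. Each $B_x$ is thus open and is a convergent sequence together with its limit, so $\TT$ is locally compact and locally metrizable.

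Let $K_\TT=\TT\cup\{\infty\}$ be the one-point compactification. This classical space is separable, zero-dimensional and of weight $\mathfrak c$, and its third derived set is empty. The space $C(K_\TT)$ is of the type studied by Johnson and Lindenstrauss~\cite{JL}.

\begin{theo}\label{theo:tree}
If a locally compact space $L$ contains a homeomorphic copy of $K_\TT$, then $\eta_{C_0(L)}(\ee)=0$ for all $0<\ee<1$.
\end{theo}

\begin{proof}
Assume that $K_\TT\subset L$ and fix $\ee$. Let $N=2^k$ be so large that
\[
\beta:=\frac{N-1}{N+1}>\ee .
\]
For a node $t$, let $D(t)$ be the set of the $N$ nodes which extend $t$ by exactly $k$ digits. Define a measure of norm one by
\[
\tau_t=\frac1{N+1}\Big(\sum_{u\in D(t)}\delta_u-\delta_t\Big).
\]
Let $(t_n)$ enumerate the nodes without repetitions. We claim that
\begin{equation}\label{eq:conv}
\tau_{t_n}\longrightarrow\beta\,\delta_\infty\quad\text{weak}^* .
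\end{equation}
By the Stone-Weierstrass theorem, the characteristic functions of $K_\TT$, of the single nodes and of the sets $B_x$ span a dense subspace of $C(K_\TT)$. So it is enough to test~\eqref{eq:conv} on these sets. First, $\tau_t(K_\TT)=\beta$ for all $t$. Next, a given node is charged by at most two of the measures $\tau_t$. Finally, $\tau_t(B_x)=0$ for all $t$ and $x$: the set $B_x$ contains exactly one element of $D(t)$ if $t\in B_x$, and none otherwise. This proves the claim.

Let $z$ be a branch and $z_n=z|n$. Choose $\chi\in C_0(L)$ with $0\le\chi\le1$ and $\chi=1$ on $K_\TT$. The points $z_n$ have pairwise disjoint neighbourhoods in $L$, so there are disjointly supported continuous functions $h_n$ with $0\le h_n\le\chi$ and $h_n(z_n)=1$. By continuity, $h_n(z)=0$. For $g\in C_0(L)$ set
\[
Tg=\beta g(\infty)\chi+\sum_n\big(\tau_{t_n}(g)-\beta g(\infty)\big)h_n,
\]
where $\infty$ is the point of $K_\TT$. The series converges uniformly by~\eqref{eq:conv}. At each point of $L$, the function $Tg$ agrees with $\beta g(\infty)(\chi-h_n)+\tau_{t_n}(g)h_n$ for some $n$. Hence
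\[
\norm{T}=1,\qquad T^*\delta_{z_n}=\tau_{t_n},\qquad(\chi,\delta_z)\in\Pi(C_0(L)),\qquad\delta_z(T\chi)=\beta .
\]

Suppose that $(T,\chi,\delta_z)$ has an $\ee$-correction, with operator $S$. Write $\sigma=S^*\delta_z$ and $\sigma_{t_n}=S^*\delta_{z_n}$. Then $\sigma_{t_n}\to\sigma$ weak$^*$, and $\norm{\sigma_t-\tau_t}\le\ee$ for every node $t$. By Remark~\ref{rem:atom}, $\norm{\sigma}=1$.

Fix $\gamma>0$ with $\beta-(N-1)\gamma>\ee$. Call $u\in D(t)$ \emph{heavy} if $|\sigma_t(\{u\})|\ge\gamma$. Every $D(t)$ has at least two heavy elements, since otherwise
\[
\norm{\sigma_t-\tau_t}\ge(N-1)\Big(\frac1{N+1}-\gamma\Big)>\ee .
\]
Start at the empty node and pass repeatedly from $t$ to a heavy element of $D(t)$. This produces infinitely many branches $x$ such that
\[
\big|\sigma_{x|kj}\big(\{x|k(j+1)\}\big)\big|\ge\gamma\quad\text{for all }j\ge0 .
\]
Let $x$ be one of them and let $V$ be a closed neighbourhood of $x$ in $L$. Then $|\sigma_{x|kj}|(V)\ge\gamma$ for all large $j$, so $|\sigma|(V)\ge\gamma$ by Lemma~\ref{lem:usc}. By regularity, $|\sigma|(\{x\})\ge\gamma$. A finite measure cannot have infinitely many such atoms.

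So there is no $\ee$-correction, and $\eta_{C_0(L)}(\ee)\le1-\beta=2/(N+1)$. It remains to let $N\to\infty$.
\end{proof}

Since $K_\TT$ embeds in $\{0,1\}^{\mathfrak c}$, we obtain the following.

\begin{cor}\label{cor:cubes}
The real and the complex space $C(K)$ fail the BPBp-$\nu$ if $K$ is $K_\TT$, $\{0,1\}^\kappa$ or $[0,1]^\kappa$, where $\kappa\ge\mathfrak c$.
\end{cor}

\begin{rem}
By Corollary~\ref{cor:C0}, the hyperplane $C_0(\TT)$ of $C(K_\TT)$ has the BPBp-$\nu$ with the function $\ee^3/4$. So the local metrizability in Theorem~\ref{theo:C0} cannot be dropped even at a single point.
\end{rem}

\subsection{Second example: weight $\aleph_1$}
Compact spaces of countable weight are covered by Theorem~\ref{theo:C0}. We now show, with no set-theoretic assumption, that the property can already fail at the next cardinal. The proof is a free set argument on a space of finite sets. Related arguments are used for extension operators in~\cite{AM}.

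\begin{theo}\label{theo:eberlein}
There is a scattered Eberlein compact $K$ of weight $\aleph_1$ such that $\eta_{C(K)}(\ee)=0$ for all $0<\ee<1$.
\end{theo}

\begin{proof}
Let $k\ge2$ and $n=k^2$. Take disjoint sets $\Gamma_1,\dots,\Gamma_n$ of cardinality $\aleph_1$, with union $\Gamma$. Let $D_j=\Gamma_j\cup\{\infty_j\}$ be the one-point compactification of the discrete set $\Gamma_j$. Let $\FF$ be the family of all $F\subset\Gamma$ such that
\begin{itemize}
\item $F$ meets each $\Gamma_j$ in at most one point, or
\item $F$ is contained in some $\Gamma_j$ and has at most $k$ points.
\end{itemize}
This is a closed subset of $\{0,1\}^\Gamma$ consisting of sets with at most $n$ points. So the topological sum $Q_k$ of $\FF,D_1,\dots,D_n$ is a scattered Eberlein compact of weight $\aleph_1$. The same is true of the one-point compactification $K$ of the topological sum of all the $Q_k$.

Fix $\ee$, and take $k$ so large that
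\begin{equation}\label{eq:klarge}
\beta:=\frac{n}{n+2k-2}>\ee+\frac1k .
\end{equation}
We work inside $Q_k$. For $F\in\FF$ let
\[
\tau_F=\frac{\beta}{n}\sum_{j=1}^n\Big(\delta_{\infty_j}+\sum_{p\in F\cap\Gamma_j}(\delta_p-\delta_{\infty_j})\Big).
\]
Then $\max_F\norm{\tau_F}=1$. For $g\in C(K)$, the family $(g(p)-g(\infty_j))_{p\in\Gamma_j}$ belongs to $c_0(\Gamma_j)$, so $F\mapsto\tau_F(g)$ is continuous on $\FF$. Define $T\in S_{\LL(C(K))}$ by $(Tg)(F)=\tau_F(g)$ on the clopen set $\FF$, and $Tg=0$ elsewhere. At the point $\emptyset\in\FF$ we have $(\one_K,\delta_\emptyset)\in\Pi(C(K))$ and $\delta_\emptyset(T\one_K)=\beta$.

Suppose that $(T,\one_K,\delta_\emptyset)$ has an $\ee$-correction, with operator $S$. Write $\sigma_F=S^*\delta_F$ and $M_j=|\sigma_\emptyset|(D_j)$, so that $\sum_jM_j\le1$. Fix $\gamma>0$. By Remark~\ref{rem:atom} and Lemma~\ref{lem:usc}, there is a finite $E\subset\Gamma$ such that, for all $j$,
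\begin{equation}\label{eq:block}
|\sigma_F|(D_j)\le M_j+\gamma\quad\text{if }F\in\FF\text{ and }F\cap E=\emptyset .
\end{equation}
For $p\in\Gamma$ put $a_p=|\sigma_{\{p\}}(\{p\})|$. As $p$ is isolated in $K$, the map $F\mapsto\sigma_F(\{p\})$ is continuous. So there is a finite $E_p\subset\Gamma\setminus\{p\}$ such that
\begin{equation}\label{eq:point}
\big||\sigma_F(\{p\})|-a_p\big|\le\gamma\quad\text{if }p\in F\in\FF\text{ and }F\cap E_p=\emptyset .
\end{equation}

Call a finite $F\subset\Gamma$ \emph{free} if it misses $E$ and every $E_p$ with $p\in F$. Given uncountable sets $Y_1,\dots,Y_l\subset\Gamma$, there are distinct points $p_i\in Y_i$ which form a free set. Indeed, there is $d$ such that each $Y_i$ has infinitely many points $p\notin E$ with $|E_p|\le d$. Take $N>l^2d$ and pairwise disjoint sets $Y_i'\subset Y_i$, each consisting of $N$ such points. Choose $p_i\in Y_i'$ independently and uniformly. The probability that $p_i\in E_{p_{i'}}$ for some $i\ne i'$ is at most $l^2d/N<1$.

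It follows that each set
\[
Z_j=\Big\{p\in\Gamma_j\colon a_p>\frac{M_j+\gamma}{k}+\gamma\Big\}
\]
is countable. Otherwise it would contain a free set $F$ with $k$ points, and~\eqref{eq:point} would give $|\sigma_F|(D_j)>M_j+\gamma$, contrary to~\eqref{eq:block}.

Hence there is a free set $F=\{p_1,\dots,p_n\}$ with $p_j\in\Gamma_j\setminus Z_j$. It belongs to $\FF$, and by~\eqref{eq:point},
\[
\sum_{j=1}^n|\sigma_F(\{p_j\})|\le\sum_{j=1}^n\Big(\frac{M_j+\gamma}{k}+2\gamma\Big)\le\frac1k+3n\gamma .
\]
On the other hand, $\sum_j\tau_F(\{p_j\})=\beta$. Thus $\ee\ge\norm{\tau_F-\sigma_F}\ge\beta-1/k-3n\gamma$. For small $\gamma$ this contradicts~\eqref{eq:klarge}. So $\eta_{C(K)}(\ee)\le1-\beta$, which tends to $0$ as $k\to\infty$.
\end{proof}

\section{Generalizations and remarks}

In view of Corollary~\ref{cor:C0}, one might hope that every separable $L_1$-predual has the BPBp-$\nu$. This is false already for preduals of $\ell_1$. We use hyperplanes of the space $c$ of convergent sequences, of the kind studied in~\cite{CMP}.

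\begin{theo}
There is a Banach space $X$, with $X^*$ isometric to $\ell_1$, such that $\eta_X(\ee)=0$ for all $0<\ee<1$.
\end{theo}

\begin{proof}
For $k\ge2$ let $t_k=1-1/k$ and $W_k=\{w\in c\colon\lim_nw_n=t_kw_1\}$. Every functional on $W_k$ extends to $c$, so it is an absolutely summable combination of the coordinate functionals. Every finite sequence of scalars of modulus at most one extends to an element of $B_{W_k}$. Therefore $W_k^*=\ell_1$, with the coordinate functionals as unit vector basis. Let
\[
X=c\oplus_\infty\Big(\bigoplus_{k\ge2}W_k\Big)_{c_0}.
\]
Then $X^*=\ell_1$. Its unit vector basis consists of the coordinate functionals of the spaces $W_k$, the coordinate functionals $z_n^*$ of the summand $c$, and their weak$^*$ limit $z_\infty^*$.

Fix $k$ and let $w_n^*$ be the coordinate functionals of $W_k$. Let $T$ be the projection onto $W_k$, followed by the inclusion of $W_k$ in the summand $c$. Then $\norm{T}=1$ and $T^*z_n^*=w_n^*$. Let $x$ have component $(1,1,\dots)$ in $c$, component $(1,t_k,t_k,\dots)$ in $W_k$, and all other components zero. Then $(x,z^*_\infty)\in\Pi(X)$ and $z_\infty^*(Tx)=t_k$.

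Suppose that $(S,y,y^*)$ is an $\ee$-correction. The coefficient of $y^*$ at $z_\infty^*$ is not zero and $\norm{S^*y^*}=1$, so $\norm{S^*z_\infty^*}=1$. Since $\norm{S^*z_n^*-w_n^*}\le\ee$, we can write
\[
S^*z_n^*=a_nw_n^*+v_n^*,\qquad|a_n|\ge1-\ee,\qquad\norm{v_n^*}\le1-|a_n| .
\]
Pass to a subsequence along which $a_n\to a$. As $w_n^*\to t_kw_1^*$ weak$^*$, we obtain $\norm{S^*z_\infty^*}\le t_k|a|+1-|a|<1$, a contradiction. Hence $\eta_X(\ee)\le1/k$ for all $k$.
\end{proof}

We have not obtained a topological characterization of the compact spaces $K$ for which $C(K)$ has the BPBp-$\nu$. For $K=[0,1]^\kappa$, Corollaries~\ref{cor:C0} and~\ref{cor:cubes} show that the property holds when $\kappa$ is countable and fails when $\kappa\ge\mathfrak c$. This settles all cubes under the continuum hypothesis. We do not know what happens when $\aleph_1\le\kappa<\mathfrak c$.

\end{document}
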